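\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}
\title{A note on strongly regular Cayley graphs\\ and $m$-ovoids of polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least $m>0$ for which the symplectic space $W(5,p)$, $p$
prime, has an $m$-ovoid is of order $p$; the known lower bounds are of order
$\sqrt p$. This follows from a general estimate: if a connected strongly
regular Cayley graph on an elementary abelian $p$-group has density at most
$1/6$ and restricted eigenvalues $\theta$ and $\theta-p^t$, then
$\theta\ge c_t\,p^{\lceil t/2\rceil}$. The exponent is best possible for
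every $t$.
\end{abstract}

\noindent{\bf 1.} In what follows $p$ is a prime, $q$ is a power of $p$, and
$\mathcal P$ is one of the polar spaces $W(2r-1,q)$, $Q^-(2r+1,q)$,
$H(2r,q)$ of rank $r\ge2$ (with $q$ a square in the last case). We write
$p^{2t}$ for the order of the underlying vector space. For $m\ge 1$, an
$m$-ovoid is a set of points of $\mathcal P$ which meets every generator in
exactly $m$ points. The problem treated here is how small $m$ can be.

An $m$-ovoid yields a two-weight code and a strongly regular Cayley graph
(see \cite{C-K}, \cite{BKLP}). From this Bamberg, Kelly, Law and Penttila
\cite[Thm.~13]{BKLP} obtained
\begin{equation}\label{old}
2m(q-1)\ge -3+\sqrt{9+4p^t}.
\end{equation}
This was improved in \cite{BDS}, \cite{GMP} and \cite{DMS}, but for fixed
rank those bounds on $m(q-1)$ are still of order $p^{t/2}$. For constructions
and further work on the parameters see \cite{Ke}, \cite{FWX}, \cite{Par}. In
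particular, for $W(5,q)$ the bounds quoted are of order $\sqrt q$, while
field reduction gives an example with $m=q+1$. We close this gap for prime
fields, and we gain a factor of order $\sqrt p$ in (\ref{old}) for each odd
$t$.
\medskip

\noindent{\bf Theorem.}\quad For every integer $t\ge1$ there is $c_t>0$ with
the following property. Consider a connected strongly regular Cayley graph on
an elementary abelian $p$-group of order $v$, with valency $k\le v/6$ and
integral restricted eigenvalues $\theta>\tau$, where $\theta-\tau=p^t$. Then
$$
\theta\ge c_t\,p^{\lceil t/2\rceil}.
$$

\noindent{\bf Corollary.}\quad If $\mathcal P$ has an $m$-ovoid, then
$m(q-1)\ge c'_t\,p^{\lceil t/2\rceil}$, where $c'_t=\min(c_t,1/12)$. In
particular there is an absolute constant $c>0$ such that
$$
m\ge cp
$$
for every $m$-ovoid of $W(5,p)$ or of $H(4,p^2)$.
\medskip

The Krein conditions give the exponent $t/2$ in the Theorem. The exponent
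$\lceil t/2\rceil$ is optimal for all $t$, and so is the order of the bound
for $W(5,p)$ (see \S5). We do not compute $c_t$. We also do not determine the
order of the least $m$ for $W(5,q)$ when $q$ is not prime.

The proof attaches an algebraic variety to the connection set of the graph.
In \S2 we use Stepanov's method \cite{B}, together with the distinction
between Frobenius classical and non-classical behaviour due to St\"ohr and
Voloch \cite{S-V}. Multiplicities are removed by means of the Frobenius roots
familiar from Fedder's criterion \cite{F} and from test ideals \cite{BMS}. In
\S3 we start from congruences of the type of Ax \cite{A} and Ward \cite{W},
and end with the classical argument showing that contact loci are linear
(see \cite{Kl}).
\bigskip

\noindent{\bf 2.} Let $R=\F_p[x_1,\dots,x_N]$. The words ``bounded'' and
``large'' and the symbols $O$, $\gg$ refer to constants which depend only on
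$N$, $t$ and, where they occur, $\epsilon$ and $\eta$. In \S2 and \S3 the
prime $p$ is large.

A {\em chart} of dimension $d$ consists of polynomials $F_1,\dots,F_e\in R$,
$e=N-d$, an $e\times e$ minor $J$ of their Jacobian matrix, and a connected
component $W$, with $W(\F_p)\ne\emptyset$, of the smooth scheme
$$
U=\{F_1=\dots=F_e=0,\ J\ne0\}.
$$
(For $e=0$ we take $J=1$ and $W=\A^N$.) Thus $W$ is absolutely irreducible.
We call $\sigma=\sum\deg F_i$ the {\em weight} of the chart, we put
$\Pi=F_1\cdots F_e$, and $\ord_bf$ denotes the order of $f|_W$ at $b$.

We number the variables so that $J$ is the minor with respect to
$x_{d+1},\dots,x_N$. Then $z_i=x_i-b_i$ ($i\le d$) are local parameters at
each $b\in W(\F_p)$. Let $\partial_1,\dots,\partial_d$ be the corresponding
derivations of $\F_p(W)$. By Cramer's rule $J\partial_i$ is induced by a
derivation of $R$ with coefficients of degree $\le\sigma$. By induction, for
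$f\in R$,
\begin{equation}\label{der}
J^{2|\alpha|}\partial^\alpha f\ \text{ agrees on $W$ with a polynomial of
degree }\le\deg f+2|\alpha|\sigma .
\end{equation}

We shall use two standard facts about a chart of bounded weight. They follow
from B\'ezout's inequality \cite{H} and from the bound $\delta p^n$ for the
number of rational points of an affine variety of dimension $n$ and degree
$\delta$ (see \cite[\S2]{C-M}).
\begin{itemize}
\item[(a)] A polynomial of bounded degree which is not zero on $W$ vanishes
at $O(p^{d-1})$ rational points of the closure of $W$.
\item[(b)] Boundedly many polynomials of bounded degree which are
algebraically dependent on $W$ satisfy on $W$ a relation of bounded degree.
\end{itemize}

Let $Q$ be a power of $p$. For $b\in\F_p^N$ let $\m_b\subset R$ be the ideal
of $b$, and $\m_b^{[Q]}$ the ideal generated by the $(x_i-b_i)^Q$. Membership
in $\m_b^{[Q]}$ can be tested in the completion at $b$, where this ideal is
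generated by the $Q$-th powers of any regular system of parameters. Each
$\Phi\in R$ is uniquely written as
$$
\Phi=\sum_{0\le\alpha_i<Q}x^\alpha g_\alpha^Q,\qquad
\deg g_\alpha\le(\deg\Phi)/Q .
$$
We call the $g_\alpha$ the {\em $Q$-roots} of $\Phi$. They depend
$\F_p$-linearly on $\Phi$, and
\begin{equation}\label{root}
\Phi\equiv\sum g_\alpha(b)x^\alpha\pmod{\m_b^{[Q]}} .
\end{equation}
These monomials form a basis of $R/\m_b^{[Q]}$. So $\Phi\in\m_b^{[Q]}$ if and
only if all the $Q$-roots of $\Phi$ vanish at $b$.

\begin{claim}\label{cut}
Let $W$ be a chart of weight $\sigma$.
\begin{itemize}
\item[(i)] For $a\in W(\F_p)$ there is $g\in R$ of degree $\le\sigma$ which
vanishes on $(U\setminus W)(\F_p)$ and not at $a$.
\item[(ii)] Let $\emptyset\ne T\subseteq W(\F_p)$. Suppose that $f\in R$ is
not zero on $W$ and that $\ord_bf\ge M\ge1$ for all $b\in T$. Then there is
$F\in R$ which vanishes on $T$, has order exactly $1$ at some point of $T$,
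and satisfies
$$
\deg F\le(2N+1)\sigma+(N+1)(\deg f)/M .
$$
\end{itemize}
\end{claim}

\begin{proof}
(i) Take any $h\in R$ vanishing on $U\setminus W$ with $h(a)\ne0$, and let
$Q>\deg h$. Near a rational point $b$ of $U\setminus W$ we have
$h\in(F_1,\dots,F_e)$, so $\Pi^{Q-1}h\in\m_b^{[Q]}$. On the other hand
$\Pi^{Q-1}h\notin\m_a^{[Q]}$. The $Q$-roots of $\Pi^{Q-1}h$ have degree
$<\sigma+1$, and one of them is the required $g$.

(ii) Here $d\ge1$. Let $\mu=\ord_af$ be the least order of $f$ at a point of
$T$. Take $Q>\mu$ and $j$ with $dQ\le j\mu<(d+1)Q$, and put
$\Phi=\Pi^{Q-1}f^j$. A monomial of degree $\ge dQ$ in $z_1,\dots,z_d$ is
divisible by some $z_i^Q$. Hence $\Phi\in\m_b^{[Q]}$ for all $b\in T$, and
the $Q$-roots of $\Phi$ vanish on $T$. Their degrees are at most
$\sigma+(d+1)(\deg f)/\mu$.

If all of them had order $>d$ at $a$, then $\Phi$ would lie in the ideal
$$
(F_1^Q,\dots,F_e^Q)+(z_1,\dots,z_d)^{(d+1)Q}
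$$
of the completion $\F_p[[F_1,\dots,F_e,z_1,\dots,z_d]]$ at $a$. This is
false, because the coefficient of $\Pi^{Q-1}$ in $\Phi$ is $f^j|_W$, of order
$j\mu$. So for some $Q$-root $g$ the number $s=\min_{b\in T}\ord_bg$
satisfies $1\le s\le d<p$. A suitable derivative $\partial^\alpha g$ with
$|\alpha|=s-1$ has order $1$ at a point where this minimum is attained, and
it vanishes on $T$. Now apply (\ref{der}).
\end{proof}

\begin{claim}\label{step}
For $\epsilon>0$ there are $B$ and $K$, depending only on $N$ and $\epsilon$,
with the following property. Let $W$ be a chart with $d\ge1$. Suppose that,
for some $l>d$, no non-zero polynomial of degree $\le B$ in
$x_1,\dots,x_d,x_l$ vanishes on $W$. Then there are $M\ge1$ and $f\in R$, not
zero on $W$, such that $\ord_bf\ge M$ for all $b\in W(\F_p)$ and
\begin{equation}\label{ratio}
(\deg f)/M\le\epsilon p+K(\sigma+1).
\end{equation}
\end{claim}

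\begin{proof}
Put $M=\lceil B/\epsilon\rceil$, and choose $B$ so large that
$n:=\binom{B+d+1}{d+1}>\binom{M+d}{d}$ for every $d\le N$. Let
$u_1,\dots,u_n$ be the monomials of degree $\le B$ in $x_1,\dots,x_d,x_l$.
They are $\F_p$-linearly independent in $E=\F_p(W)$. The system
$$
\sum_i c_i\,\partial^\alpha u_i=0\qquad(|\alpha|<M)
$$
has fewer equations than unknowns. By (\ref{der}) and Cramer's rule it has a
non-zero solution in $E^n$ given by polynomials $c_i$ of degree
$O(\sigma+1)$. Put
$$
f=\sum_i c_iu_i^p .
$$
At $b\in W(\F_p)$ expand $\Psi(y,z)=\sum u_i(y)c_i(z)$ in two copies $y,z$ of
the local parameters. As $M\le p$, the system says that
$\Psi\in(y_1-z_1,\dots,y_d-z_d)^M$. The expansions have coefficients in
$\F_p$, so $f=\Psi(z^p,z)$ and $\ord_bf\ge M$. Since
$\deg f\le Bp+O(\sigma+1)$, the claim follows if $f\ne0$ on $W$.

Suppose that $f=0$ on $W$. After renumbering, let $c_1,\dots,c_s$ be a basis
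of the $E^p$-span of the $c_i$, and write $c_j=\sum_{i\le s}\gamma_{ji}c_i$
for $j>s$, with $\gamma_{ji}\in E^p$. If all the $\gamma_{ji}$ were in
$\F_p$, we would have
$$
\sum_{i\le s}c_i\Bigl(u_i+\sum_{j>s}\gamma_{ji}u_j\Bigr)^p=0 .
$$
Each bracket would then vanish, contrary to the independence of the $u_i$.
So one of the $\gamma_{ji}$, say $\gamma$, lies in $E^p\setminus\F_p$.

The vectors $(\partial^\alpha c_1,\dots,\partial^\alpha c_s)$ with
$|\alpha|<s$ span $E^s$. Indeed, the spans for $|\alpha|\le0,1,2,\dots$
increase strictly until they are stable under all $\partial_i$, so the span
for $|\alpha|<s$ is stable. Its annihilator is stable as well. The reduced
echelon basis of the annihilator is therefore killed by all $\partial_i$, and
has entries in $E^p$. By the choice of $c_1,\dots,c_s$ this basis is empty.

Since $\partial^\alpha c_j=\sum_i\gamma_{ji}\partial^\alpha c_i$, Cramer's
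rule and (\ref{der}) now give $\gamma=C/D$ with $C,D\in R$ of degree
$O(\sigma+1)$. The polynomial $C^pD-CD^p$ is not zero on $W$. It has order
$\ge p$ at each $b\in W(\F_p)$. This is clear if $C(b)=D(b)=0$. If
$D(b)\ne0$, then $\gamma=\gamma_0^p$ with $\gamma_0$ regular at $b$, and the
polynomial equals $D^{p+1}(\gamma_0^p-\gamma_0)^p$ on $W$. The case
$C(b)\ne0$ is symmetric. So we may take this polynomial for $f$, and $M=p$.
\end{proof}

\begin{claim}\label{var}
Let $\eta>0$ and $\emptyset\ne S\subseteq\F_p^N$. There are $G\in R$ with
$\deg G\le\eta p$ and a chart $W$ of bounded weight, of some dimension $d$,
such that the set $T=\{b\in S:G(b)\ne0\}$ satisfies
$$
T\subseteq W\qquad\text{and}\qquad \#T\gg p^d .
$$
\end{claim}

\begin{proof}
Put $\eta_N=\eta/2$. For $e=N-1,\dots,0$ put
$\epsilon_e=\eta_{e+1}/(10(N+1))$, let $B_e,K_e$ be given by
Claim~\ref{step} for $\epsilon_e$, and define $\eta_e$ by
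$(N+1)(K_e+2)\eta_e=\eta_{e+1}/10$.

At stage $e$ we have a chart $W$ with $e$ equations and weight
$\sigma\le\eta_ep$, and a polynomial $G$ of degree $\le\eta_ep$, such that
$\emptyset\ne T\subseteq W$. We begin with $W=\A^N$ and $G=1$. We stop if
$d=0$, or if both of the following hold:
\begin{itemize}
\item[(I)] $\#T\ge(\epsilon_ep)^d/d!$;
\item[(II)] for each $l>d$, some non-zero polynomial in $x_1,\dots,x_d,x_l$
of degree $\le B_e$ vanishes on $W$.
\end{itemize}

Suppose that we do not stop. If (I) fails, a non-zero polynomial $f$ in
$x_1,\dots,x_d$ of degree $\le\epsilon_ep$ vanishes on $T$, and we put $M=1$.
If (II) fails, we take $f$ and $M$ from Claim~\ref{step}. In both cases $f$
is not zero on $W$ and (\ref{ratio}) holds with $\epsilon_e,K_e$. By
Claim~\ref{cut}(ii) there is $F_{e+1}$, vanishing on $T$, such that some
maximal minor $J'$ of the Jacobian matrix of $F_1,\dots,F_{e+1}$ is non-zero
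at a point $a\in T$. The resulting chart $W'$ through $a$ has weight
$$
\sigma'\le(2N+2)\sigma+(N+1)\bigl(\epsilon_ep+K_e(\sigma+1)\bigr)
\le\eta_{e+1}p/3 .
$$
Take $g$ from Claim~\ref{cut}(i) for $W'$ and $a$. Then $W'$ and $GJ'g$
satisfy the conditions of stage $e+1$.

If we stop with $d=0$, then $T$ is a single point $a$, and we use the
equations $x_i-a_i$. Otherwise let $P_l$ be a polynomial of least degree as
in (II). It involves $x_l$ and has degree $<p$, so
$\partial P_l/\partial x_l$ is not zero on $W$. The $P_l$ and the minor
$J^*=\prod_{l>d}\partial P_l/\partial x_l$ define a smooth scheme of
dimension $d$. One component $W^*$ of it contains $W\cap\{J^*\ne0\}$, and so
has the same closure as $W$. This closure has bounded degree, and as in (a)
only $O(p^{d-1})$ points of $T$ are zeros of $J^*$. By (I), the chart $W^*$
and the polynomial $GJ^*$ have the required properties.
\end{proof}
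\bigskip

\noindent{\bf 3.} Let $\zeta$ be a primitive $p$-th root of unity. For
$S\subseteq\F_p^N$ put $\widehat S(\xi)=\sum_{b\in S}\zeta^{\xi\cdot b}$. In
this section $S$ is non-empty, $0\notin S$, and there is an integer $\theta$
such that
\begin{equation}\label{div}
\widehat S(\xi)\equiv\theta\pmod{p^t}\qquad\text{for all }\xi\in\F_p^N .
\end{equation}
Let $\nu$ be the valuation of $\mathbb Q_p(\zeta)$ with $\nu(p)=1$, and let
$\tilde b\in\Z_p^N$ be the coordinatewise Teichm\"uller lift of $b$.

\begin{claim}\label{mom}
There are a chart $W$ of bounded weight and dimension $d$, a set
$T\subseteq S\cap W$ with $\#T\gg p^d$, and units $w(b)\in\Z_p$ $(b\in T)$,
such that for every $P\in\Z_p[X_1,\dots,X_N]$
\begin{equation}\label{val}
\nu\Bigl(\sum_{b\in T}w(b)P(\tilde b)\Bigr)\ge t-\frac14-\frac{\deg P}{p-1}.
\end{equation}
\end{claim}

\begin{proof}
The function $x\mapsto\tilde x^j$ on $\F_p$ is a combination of additive
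characters with coefficients of valuation $\ge-j/(p-1)$. This is clear for
$j=0$, and for $j\ge p-1$ it follows from Fourier inversion. For $0<j<p-1$
each non-zero coefficient is $p^{-1}$ times a Gauss sum, whose valuation is
$1-j/(p-1)$ by Stickelberger's theorem.

Hence $\tilde b^\alpha=\sum_\xi\gamma_\xi\zeta^{\xi\cdot b}$ with
$\nu(\gamma_\xi)\ge-|\alpha|/(p-1)$. If $\alpha\ne0$, then setting $b=0$
gives $\sum\gamma_\xi=0$. So (\ref{div}) implies
$$
\nu\Bigl(\sum_{b\in S}\tilde b^\alpha\Bigr)
=\nu\Bigl(\sum_\xi\gamma_\xi(\widehat S(\xi)-\theta)\Bigr)
\ge t-\frac{|\alpha|}{p-1}.
$$
Choose $i$ such that $\{b\in S:b_i\ne0\}$ is not empty, and apply
Claim~\ref{var} to this set with $\eta=1/(5t)$. Lift $G$ to $\Z_p$ without
raising its degree, and put $w(b)=\tilde b_iG(\tilde b)^t$. This is a unit on
$T$ and is divisible by $p^t$ on $S\setminus T$. Applying the last estimate
to the monomials of $X_iG^tP$ we get (\ref{val}).
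\end{proof}

We fix such $W$, $T$ and $w$. For $\lambda\in\F_p^e$ put
$F_\lambda=\sum\lambda_iF_i$. Let $H_{\lambda,b}$ be the Hessian form of
$F_\lambda$ at $b$, restricted to the tangent space of $W$ at $b$.

\begin{claim}\label{hess}
We have $\rank H_{\lambda,a}\le2(d-t)$ for all $a\in T$ and
$\lambda\in\F_p^e$.
\end{claim}

\begin{proof}
Let $\rho\ge0$ be this rank, and suppose that $d-\rho/2\le t-1/2$. A
symmetric matrix of rank $\rho$ has a non-singular principal submatrix of
order $\rho$. So we may assume that $H_{\lambda,a}$ is non-degenerate on the
subspace $dx_{\rho+1}=\dots=dx_d=0$. Write
$$
n:=\rho(p-1)/2=jp+j_0,\qquad0\le j_0<p ,
$$
so that $j\le N$. Let $F$ be a lift of $F_\lambda$ to $\Z_p$ of the same
degree. In two sets of $N$ variables $X,Y$ define
\begin{align*}
L(X,Y)&=F(Y)+\nabla F(Y)\cdot(X-Y),\\
\Lambda(X,Y)&=\bigl(L(X,Y)^p-L(X^p,Y^p)\bigr)/p\ \in\ \Z_p[X,Y],\\
\Phi(X,Y)&=L^{j_0}\,\bigl(\Lambda+F(X)/p\bigr)^j
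\prod_{\rho<i\le d}(Y_i-X_i)^{p-1},
\end{align*}
where $X^p=(X_1^p,\dots,X_N^p)$. For $b\in T$ we have $p\mid F(\tilde b)$.
Hence $\Phi(\tilde b,Y)$ has coefficients in $\Z_p$; let $\Phi_b\in\F_p[Y]$
be its reduction. We identify $\F_p[Y]$ with $R$.

Expand $\Phi$ by the binomial theorem. The term containing $(F(X)/p)^i$ is
$p^{-i}$ times a polynomial over $\Z_p$ whose degree in $X$ is at most
$(d-\rho/2)(p-1)-ip+O(1)$. Multiply this term by a monomial $X^\beta$ of
bounded degree and sum over $T$ with the weights $w$. By (\ref{val}), all
coefficients of the result have valuation at least
$$
t-\tfrac14-(d-\rho/2)-O(1/p)>0 .
$$
Therefore, for bounded $|\beta|$,
\begin{equation}\label{rel}
\sum_{b\in T}w(b)\,b^\beta\,\Phi_b=0\qquad\text{in }\F_p[Y].
\end{equation}

Next we show that for each $b\in T$ there is $u_b\in\F_p$ with
\begin{equation}\label{soc}
\Pi^{p-1}\Phi_b\equiv u_b\prod_{i=1}^N(Y_i-b_i)^{p-1}\pmod{\m_b^{[p]}},
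\qquad\text{and that } u_a\ne0 .
\end{equation}
Put $\psi(Y)=L(\tilde b,Y)-F(\tilde b)$. By Taylor's formula $\psi$ lies in
the square of the ideal $I=(Y_1-\tilde b_1,\dots,Y_N-\tilde b_N)$, and its
quadratic part is $-1/2$ times the Hessian form of $F$ at $\tilde b$. For
$h\in\Z_p[Y]$ let $\Delta h=(h^p-h(Y^p))/p$. Since $\tilde b^p=\tilde b$ and
$p\mid F(\tilde b)$,
$$
\psi\equiv L(\tilde b,Y),\qquad
\Delta\psi\equiv\Lambda(\tilde b,Y)+F(\tilde b)/p\pmod p .
$$

Let $W_b$ be the section of $W$ by the equations $Y_i=b_i$ ($\rho<i\le d$).
It is smooth of dimension $\rho$. Choose a basis $y_1,\dots,y_N$ of the
$\Z_p$-span of the $Y_i-\tilde b_i$ such that, modulo $p$, the forms
$y_{\rho+1},\dots,y_N$ vanish on the tangent space of $W_b$ at $b$, and the
quadratic part of $\psi$ on that space is $\sum_{i\le\rho}\alpha_iy_i^2$.
Write $\psi=\sum\psi_\mu$ as the sum of its terms in $y_1,\dots,y_N$. Each
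$\psi_\mu$ is a product $gh$ with $g,h\in I$, and
$\Delta(gh)=g^p\Delta h+h(Y^p)\Delta g$ reduces to an element of
$\m_b^{[p]}$. Consequently, modulo $p$ and $\m_b^{[p]}$,
$$
\Delta\psi\equiv\Gamma\bigl((\psi_\mu)_\mu\bigr),\qquad\text{where}\quad
\Gamma(s_1,s_2,\dots)=\frac{(\sum s_\mu)^p-\sum s_\mu^p}{p}.
$$

Now reduce modulo $p$ and restrict to $W_b$. There $y_1,\dots,y_\rho$ are
local parameters, and every $\psi_\mu$ other than the $\alpha_iy_i^2$
($i\le\rho$) has order $\ge3$. The ideal $(y_1^p,\dots,y_\rho^p)$ contains
all monomials of degree $\ge2n$ except $\prod_{i\le\rho}y_i^{p-1}$. As
$\Gamma$ is an integral form of degree $p$, modulo this ideal we get
\begin{align*}
\psi^{j_0}(\Delta\psi)^j
&\equiv\Bigl(\sum\alpha_iy_i^2\Bigr)^{j_0}
\Gamma(\alpha_1y_1^2,\dots,\alpha_\rho y_\rho^2)^j\\
&\equiv\frac{n!}{p^j\,(((p-1)/2)!)^\rho}
\prod_{i\le\rho}\alpha_i^{(p-1)/2}y_i^{p-1}.
\end{align*}
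In the last step the terms $s_i^p$ in the numerator of $\Gamma$ make no
contribution. The fraction is a $p$-adic unit, because $n<p^2$ gives
$\nu(n!)=j$. The $F_i$, the $Y_i-b_i$ ($\rho<i\le d$) and
$y_1,\dots,y_\rho$ form a regular system of parameters of $\A^N$ at $b$. We
have shown that $\Pi^{p-1}\Phi_b$ is, modulo $\m_b^{[p]}$, a constant times
the product of their $(p-1)$-th powers, and that the constant is non-zero
for $b=a$. This product spans the socle of $R/\m_b^{[p]}$, and so does
$\prod(Y_i-b_i)^{p-1}$. This proves (\ref{soc}).

Finally let $\delta=\prod_i(1-(Y_i-a_i)^{p-1})$, and let $h_b$ be the
$p$-root of $\delta\,\Pi^{p-1}\Phi_b$ of index $(p-1,\dots,p-1)$. Since
$\deg(\delta\,\Pi^{p-1}\Phi_b)=O(p)$, the $h_b$ have bounded degree. By
(\ref{root}) and (\ref{soc}) we have $h_b(b)=\delta(b)u_b$. By (\ref{rel}) we
have $\sum_bw(b)b^\beta h_b=0$ whenever $|\beta|\le\max_b\deg h_b$. Taking
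the coefficient of $Y^\beta$ and summing over $\beta$ we obtain
$$
0=\sum_{b\in T}w(b)h_b(b)=w(a)u_a ,
$$
a contradiction.
\end{proof}

\begin{claim}\label{flat}
There is an affine subspace $A\subseteq\F_p^N$ of dimension $\kappa\ge2t-d$
such that $\#(S\cap A)\gg p^\kappa$.
\end{claim}

\begin{proof}
The product $V=W\times\A^e$ is a chart in $\A^{N+e}$ of dimension $N$ and
bounded weight. For $(y,\lambda)\in V$ put
$$
(\xi_1,\dots,\xi_N)=\nabla F_\lambda(y),\qquad
\xi_0=\sum_{i=1}^Ny_i\xi_i,\qquad\phi=(\xi_0,\dots,\xi_N).
$$
Since $\nabla F_\lambda(y)$ annihilates the tangent space of $W$, on $V$ we
have
\begin{equation}\label{con}
d\xi_0=\sum_{i=1}^Ny_i\,d\xi_i .
\end{equation}
The kernel of $d\phi$ projects isomorphically onto the radical of
$H_{\lambda,y}$. Thus $\rank d\phi=e+\rank H_{\lambda,y}$.

Let $\xi_I=(\xi_i)_{i\in I}$ be a transcendence basis of
$\F_p(\xi_0,\dots,\xi_N)$, and put $s=\#I$ and $\kappa=N-s$. Complete $\xi_I$
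by coordinate functions to a transcendence basis of $\F_p(V)$. By (b) every
coordinate function has degree $O(1)<p$ over this basis. Hence the basis is
separating, and the $d\xi_i$ ($i\in I$) are generically independent. For
$l\notin I$ let $E_l(\xi_I,\xi_l)=0$ be a relation of least degree. By (b)
its degree is bounded, and so $\partial E_l/\partial\xi_l$ is not zero on
$V$.

Call a point of $T\times\F_p^e$ {\em good} if the $d\xi_i$ ($i\in I$) are
independent there and no $\partial E_l/\partial\xi_l$ vanishes there. By
(\ref{der}) and (a), only $O(p^{N-1})$ points are not good. So there are
$\gg p^N$ good points. At any of them Claim~\ref{hess} gives
$s\le e+2(d-t)$, that is, $\kappa\ge2t-d$.

At a good point $\xi_l$ is a simple root of $E_l(\xi_I,\cdot)$. Hence $\phi$
takes $O(p^s)$ values on the good points, and some value $\xi^*$ is taken
$\gg p^\kappa$ times. The good points $(y,\lambda)$ over $\xi^*$ have
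distinct $y$, because $y$ and $\nabla F_\lambda(y)$ determine $\lambda$. Let
$\Theta\subseteq\F_p^{N+1}$ be the common kernel of the $dE_l$ at $\xi^*$. It
has dimension $s$. At each good point over $\xi^*$ it contains the image of
$d\phi$, and therefore equals it. By (\ref{con}) the vector $(-1,y)$ is then
orthogonal to $\Theta$. This condition on $y$ defines an affine subspace of
dimension $N-s=\kappa$.
\end{proof}
\bigskip

\noindent{\bf 4. Proof of the Theorem.}\quad Let $S\subseteq\F_p^N$ be the
connection set, so that $v=p^N$ and $k=\#S$. The eigenvalues of the graph are
the numbers $\widehat S(\xi)$; thus $\widehat S(\xi)\in\{\theta,\tau\}$ for
$\xi\ne0$. We have $-k\le\tau<0\le\theta<k$, and we shall use the standard
relations (see \cite[Ch.~1]{B-VM})
\begin{gather}
v(k+\theta\tau)=(k-\theta)(k-\tau),\label{srg}\\
(\tau+1)(k+\tau+2\theta\tau)\le(k+\tau)(\theta+1)^2,\label{krein}
\end{gather}
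the second being a Krein condition. From (\ref{srg}) we get
$1\le k-\theta|\tau|\le2k^2/v\le k/3$. Hence
\begin{equation}\label{size}
2k/3\le\theta|\tau|<k\qquad\text{and}\qquad v\le2k^2 .
\end{equation}
Since $\theta|\tau|\le p^{2t}/4$, it follows that $N\le4t$. So all our
constants depend on $t$ alone. Moreover $\theta\ge1$, so we may assume that
$p$ is large.

If $\tau$ has multiplicity $n$, then $\sum_\xi\widehat S(\xi)=0$ gives
$k-\theta=np^t-\theta v$. Also $p^t\le2k<v$, so $p^t$ divides $v$. Thus
(\ref{div}) holds for $\xi=0$ as well. By Claims~\ref{mom} and~\ref{flat}
there are an integer $d$ and an affine subspace $A$ of dimension $\kappa$
with
$$
k\gg p^d,\qquad\#(S\cap A)\gg p^\kappa,\qquad\kappa+(d-t)\ge t .
$$
As $\widehat S$ takes rational values, $S$ is invariant under $\F_p^*$. If
$0\notin A$, the $p-1$ non-zero multiples of $A$ are disjoint. So in every
case the linear span $A'$ of $A$ satisfies $\#(S\cap A')\ge c\,\#A'$ for some
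$c=c(t)>0$. On the other hand
$$
\#(S\cap A')=\frac{\#A'}{v}\sum_{\xi\perp A'}\widehat S(\xi)
\le\frac kv\,\#A'+\theta .
$$

Suppose first that $k/v\le c/2$. Then $\theta\gg p^\kappa$. By (\ref{size})
we also have $\theta\ge2k/(3p^t)\gg p^{d-t}$. One of the integers $\kappa$
and $d-t$ is at least $\lceil t/2\rceil$, and the result follows.

Suppose now that $k/v>c/2$. By (\ref{size}), $\theta\gg p^{N-t}$. We may
assume that $|\tau|>p^t/2$, for otherwise $\theta\ge p^t/2$. Since
$k+\tau+2\theta\tau\le-k/3$, relation (\ref{krein}) gives
$|\tau|-1\le3(\theta+1)^2$. Hence $p^N>\theta|\tau|\gg p^{3t/2}$. For large
$p$ this forces $2N\ge3t$, so $N-t\ge\lceil t/2\rceil$. This proves the
Theorem.

For the Corollary, let $\mathcal O$ be an $m$-ovoid of $\mathcal P$. It has
$m(p^t+1)$ points, and every hyperplane meets it in
$$
m(p^t/q+1)\qquad\text{or}\qquad m(p^t/q+1)-p^t/q
$$
points (\cite{BKLP}; see also \cite[\S2]{DMS}). Let $S$ be the set of
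non-zero vectors representing points of $\mathcal O$. Its non-trivial
character sums are the numbers $q\,\#(H\cap\mathcal O)-\#\mathcal O$, with
$H$ a hyperplane. They equal $\theta=m(q-1)$ or $\theta-p^t$. Moreover
$k=\theta(p^t+1)$ and $v=p^{2t}$. If $k>v/6$, then $\theta\ge p^t/12$.
Otherwise the Cayley graph of $S$ is connected, is not complete, and has
three eigenvalues. So it is strongly regular and the Theorem applies. For
$W(5,p)$ and $H(4,p^2)$ we have $t=3$ and $t=5$ respectively.\hfill$\Box$
\bigskip

\noindent{\bf 5. Remark.}\quad Known examples show that the exponent in the
Theorem cannot be raised for any $t$. Let $p\ge11$; then $k\le v/6$ in each
of the following cases.
\begin{itemize}
\item For $t=1$, two lines through the origin of $\F_p^2$ give $\theta=p-2$.
\item For $t=2n$, an elliptic quadric of $PG(3,p^n)$ gives $\theta=p^n-1$
(see \cite{C-K}).
\item For $t=2n-1$ with $n\ge2$, Davis, Huczynska, Johnson and Polhill
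\cite{DHJP} constructed graphs on $\F_p^{3n}$ with the Denniston parameters
$k=(p^{2n-1}-p^n+p^{n-1})(p^n-1)$ and $\theta=p^n-p^{n-1}$.
\end{itemize}

We also recall why $W(5,p)$, $p$ odd, has a $(p+1)$-ovoid (cf.\ \cite{Ke}).
Let $h$ be a non-degenerate Hermitian form on $\F_{p^2}^3$, and let
$\gamma^p=-\gamma\ne0$. The alternating form $(h(x,y)-h(y,x))/\gamma$ defines
$W(5,p)$. Its generators are the $3$-dimensional $\F_p$-subspaces $D$ on
which $h$ takes values in $\F_p$. If $D$ spans $\F_{p^2}^3$, then $h(x,x)=0$
is a non-singular conic in the plane $D$. Otherwise $D$ contains a subspace
$\F_{p^2}x\ne0$, which lies in the radical of $h|_D$. Then $h|_D$ has rank
one, and $h(x,x)=0$ is a line. In both cases there are $p+1$ points.

So the least $m$ for which $W(5,p)$, $p$ odd, has an $m$-ovoid lies between
$cp$ and $p+1$.

\end{document}
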